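\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Fermion Systems in Discrete Space-Time -- \\
Exact Minimizers and the Threshold for the \\ Generation of a Causal Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\Proof}{{\em{Proof.}}\ }
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm} \par\medskip}
\newcommand{\QEDrem}{\ \hfill $\blacklozenge$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
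\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}_{\rm d}}
\newcommand{\Eo}{\mathcal{E}_{\rm o}}
\newcommand{\EW}{\mathcal{E}_{\rm W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{{\rm op}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
The critical action is analyzed for systems of $f$ particles on $m$ space-time points, with $f$ large and in any spin dimension. We prove that there is a phase transition at $m \sim f^{3/2}$. Far above this threshold, a typical pair of points of an almost minimizing system is asymptotically spacelike separated, whereas far below it, spacelike separation is asymptotically absent. Below the threshold we also obtain a sharp lower bound for the action, and infinite families of exact minimizers with $1 \ll f \ll m$. The scaling $f \sim m^{3/4}$ suggested by the Dirac sea lies below the threshold. In this regime the permutation symmetry is broken, but the critical action generates no causal structure.
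\end{abstract}

\tableofcontents

\section{Discrete Fermion Systems and the Critical Action} \label{sec1}
We work in the framework introduced by Finster~\cite{PFP, F1}. A finite-dimensional indefinite inner product space $(H, \langle .|. \rangle)$ is decomposed orthogonally into $m$ subspaces of signature $(n,n)$. The corresponding projectors $E_x$ are labeled by the space-time points $x \in M$, $\#M=m$. A {\bf discrete fermion system} is specified by a projector $P$ onto a negative definite subspace, whose dimension $f \leq mn$ is the number of particles. Let $\lambda_1, \ldots, \lambda_{2n}$ be the eigenvalues of the {\em closed chain} $A_{xy} = E_x P E_y P E_x$ on $E_x(H)$, counted with algebraic multiplicities and ordered by decreasing absolute value. We put $|A_{xy}| = \sum_i |\lambda_i|$ and define the {\em critical Lagrangian} by
\beq \label{Ldef}
\La \;=\; \sum_{i=1}^{2n} |\lambda_i|^2 - \frac{1}{2n}\, |A_{xy}|^2
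\;=\; \frac{1}{4n} \sum_{i,j=1}^{2n} \big( |\lambda_i| - |\lambda_j| \big)^2 .
\eeq
Its sum over all $x,y \in M$ is the critical action. Following~\cite{FJK}, two points are {\em spacelike} separated if all the $|\lambda_i|$ agree, and {\em timelike} separated if the $\lambda_i$ are real and the $|\lambda_i|$ do not all agree.

In~\cite[Section~9]{F2} the regime $n \ll f \ll m$ is singled out as the physical one, with the typical scaling $f \sim m^{3/4}$, and it is proved that in this regime $P$ cannot be symmetric under all permutations of $M$. The underlying conjecture is that minimizing the action turns this symmetry breaking into a causal structure (see~\cite[Section~3]{F1} and~\cite[Section~1]{F3}). The evidence comes from small systems. One and two particles are treated in~\cite{DFS}, the numerical study~\cite{FJK} concerns $f \leq 4$ as well as large $f$ for fixed $m$, and the support of minimizing measures is studied for fixed $f$ in~\cite{FS, BFSM}. The problem of finding the minimizers for $1 \ll f \ll m$ is posed in~\cite[Example~3.3]{F1}, and we are not aware of any earlier solution. Even their existence is known only under an assumption on the local trace~\cite[Theorem~2.3]{F1}.

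As in~\cite{DFS}, we describe a system by its {\em local correlation matrices} $(F_x)_{ij} = -\langle u_i | E_x u_j \rangle$, where $(u_i)$ is a basis of $P(H)$ with $\langle u_i | u_j \rangle = -\delta_{ij}$. They sum up to $\1$ and lie in the set $\F$ of Hermitian $f \times f$-matrices with at most $n$ positive and at most $n$ negative eigenvalues. Conversely, any family with these two properties comes from a fermion system. Namely, write $F_x = U_x^\dagger S U_x$ with $2n \times f$-matrices $U_x$ and $S=\diag(\1_n, -\1_n)$, endow $H = \bigoplus_x \C^{2n}$ with the inner product given by $-S$, and let $P$ project onto the image of $\bigoplus_x U_x$. The non-zero eigenvalues of $A_{xy}$ are those of $F_x F_y$. We therefore define $\lambda_i$, $|XY|$ and $\La(X,Y)$ for all $X,Y \in \F$ in terms of the product $XY$. The function $\La$ is symmetric, continuous, and homogeneous of degree two in each argument.

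Throughout, we assume that $f \leq mn$ and use the parameters
\beq \label{param}
d = \frac{f}{n} \:, \qquad r = \frac{m}{d} \geq 1 \:, \qquad \xi = \frac{m}{d^{3/2}} = \frac{r}{\sqrt{d}} \:.
\eeq
The letters $c$ and $C$ denote positive constants which {\em depend only on $n$}, and $\|.\|$ is the Hilbert-Schmidt norm.

\begin{Def} \label{defconf}
A {\bf configuration} is a family $F=(F_x)_{x \in M}$ in $\F$. Its weights are $w_x = |\Tr F_x|/n$. It is {\bf admissible} if $\sum_x w_x^2 \geq m$, and {\bf normalized} if equality holds. Its {\bf action} and its {\bf excess} are
\[ \Sa[F] = \sum_{x,y \in M} \La(F_x, F_y) \:, \qquad \Ex[F] = \Sa[F] - \frac{mn}{2} \:. \]
\end{Def}
We consider two variational principles.
\begin{description}
\item[(I)] Minimize $\Sa$ among all configurations with $\sum_x F_x = r \1$.
\item[(II)] Minimize $\Sa$ among all admissible configurations.
\end{description}
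After multiplying the local correlation matrices by $r$, problem~(I) is the critical variational principle for the fermionic projector. Its configurations are admissible by the Schwarz inequality. Problem~(II) is the causal action principle for weighted counting measures with at most $m$ points, as formulated in~\cite{FJK}. Indeed, it suffices to consider normalized configurations in which every traceless $F_x$ vanishes. These correspond to the probability measures $\rho = \sum_{w_x>0} (w_x^2/m)\, \delta_{F_x/\Tr F_x}$, and $\iint \La \,d\rho\, d\rho = \Sa[F]/(m^2 n^4)$.

Changing the sign of a matrix $F_x$ affects neither the $|\lambda_i|$ nor the weights. In all estimates for admissible configurations, and as a convention in~(II), we therefore assume that $\Tr F_x \geq 0$.

To measure how spacelike a configuration is, we let
\[ \Lambda(X,Y) = |\lambda_{n+1}| + \cdots + |\lambda_{2n}| \:. \]
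Clearly $0 \leq 2\Lambda \leq |XY|$, and $2 \Lambda = |XY|$ holds precisely for spacelike separation.
\begin{Def} \label{defQ}
The {\bf order parameter} of a configuration is
\[ Q[F] \;=\; \frac{\sum_{x \neq y} w_x w_y\; 2 \Lambda(F_x,F_y)}{\sum_{x \neq y} w_x w_y\, |F_x F_y|} \;\in\; [0,1] \:. \]
\end{Def}
The factors $w_x w_y$ arise by writing the sums as integrals with respect to $\rho$. Suppose that a pair $x \neq y$ is drawn with probability proportional to $w_x w_y |F_x F_y|$. Then Markov's inequality gives, for every $t>0$,
\beq \label{markov}
{\rm Prob}(\text{spacelike}) \leq Q \:, \qquad
{\rm Prob}\big( |\lambda_{2n}| \leq (1-t)\, |\lambda_1| \big) \leq \frac{2n}{t}\, (1-Q) \:.
\eeq

Our goal is to decide for which $m$ and $f$ the action produces spacelike separation. The answer is governed by $\xi$. For small $\xi$ we prove a sharp lower bound and find exact minimizers of both problems (Theorem~\ref{thmsharp}), and we show that all minimizers of~(II) consist of positive semi-definite matrices (Theorem~\ref{thmdef}). The main result, Theorem~\ref{thmmain}, states that in both problems $Q$ tends to zero if $\xi \to 0$, and to one if $\xi \to \infty$ and $f \to \infty$.

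\section{Estimates of the Closed Chain} \label{sec2}
We decompose $X \in \F$ into its positive and negative parts, $X = X^+ - X^-$. For $X,Y \in \F$ we set
\[ p = \Tr(X^+ Y^+) \:, \qquad h = \Tr(X^+ Y^-) + \Tr(X^- Y^+) + \Tr(X^- Y^-) \:. \]
All four traces are non-negative. If $X$ and $Y$ are positive semi-definite, then $h=0$ and $\Lambda=0$. The next lemma says that the negative parts have an effect of order $h$ only. This matters because $h$, unlike the eigenvalues, can be summed over the space-time points.

\begin{Lemma} \label{lemmapair}
For all $X,Y \in \F$, writing $\La = \La(X,Y)$,
\begin{description}
\item[(i)] $p-h \leq |XY| \leq p+h$ and $\Lambda \leq 2h$,
\item[(ii)] $\sqrt{2n \La} \;\geq\; |XY| - 2 \Lambda \;\geq\; p - 5h$,
\item[(iii)] $\La(X^+, Y^+) \;\leq\; \La + C \big( h \sqrt{\La} + h^2 \big)$.
\end{description}
\end{Lemma}
\Proof Write $X^\pm = U_\pm^\dagger U_\pm$ and $Y^\pm = V_\pm^\dagger V_\pm$ with $n \times f$-matrices, and set
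\[ K = \begin{pmatrix} U_+ V_+^\dagger & U_+ V_-^\dagger \\ U_- V_+^\dagger & U_- V_-^\dagger \end{pmatrix} , \qquad
K_0 = \begin{pmatrix} U_+ V_+^\dagger & 0 \\ 0 & 0 \end{pmatrix} , \qquad K_1 = K-K_0 \:. \]
Then $\|K_0\|^2=p$ and $\|K_1\|^2=h$. Permuting factors cyclically, one sees that the $\lambda_i$ are the eigenvalues of $SKSK^\dagger$. Hence $|XY|$ is at most the trace norm of this matrix, which is at most $\|K\|^2=p+h$. Moreover, $|XY| \geq \Tr(XY) \geq p-h$.

To estimate $\Lambda$, we consider the $4n \times 4n$-matrices
\[ G = \begin{pmatrix} 0 & SK \\ SK^\dagger & 0 \end{pmatrix} , \qquad
G_0 = \begin{pmatrix} 0 & K_0 \\ K_0^\dagger & 0 \end{pmatrix} . \]
The eigenvalues of $G$ are $\pm \sqrt{\lambda_i}$. The matrix $G_0$ is Hermitian of rank at most $2n$, and $\|G-G_0\|^2=2h$. We now use an argument due to Kahan~\cite{Kahan}. Choose an orthonormal basis in which $G$ is upper triangular, and let $D$ be its diagonal part. On and below the diagonal, $G_0-D$ agrees with $G_0-G$. Its entries above the diagonal are the complex conjugates of those below. Hence $\|G_0-D\|^2 \leq 4h$. By the Hoffman-Wielandt inequality~\cite{HW}, the eigenvalues of the normal matrices $G_0$ and $D$ can be paired such that the sum of the squared distances is at most $\|G_0-D\|^2$. At least $2n$ eigenvalues of $G_0$ vanish, and the sum of the squared absolute values of any $2n$ eigenvalues of $G$ is at least $2\Lambda$. Thus $2 \Lambda \leq 4h$, proving~(i).

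By~\eqref{Ldef}, $\sqrt{\La}$ is the distance of the vector $(|\lambda_i|) \in \R^{2n}$ from the line spanned by $(1,\ldots,1)$. Taking the scalar product with $(1,\ldots,1,-1,\ldots,-1)$ gives the first inequality in~(ii). The second follows from~(i).

For~(iii), we expand $\Tr\big((SKSK^\dagger)^2\big)$ in powers of $K_1$. The term of order zero is $\Tr\big((X^+Y^+)^2\big)$. The linear terms vanish, because a product of three factors $K_0$ or $K_0^\dagger$ is supported in the upper left block, where $K_1$ is zero. The other terms add up to at most $6ph + 4 p^{1/2} h^{3/2} + h^2$ in absolute value. Since $\sum_i |\lambda_i|^2 \geq \Tr\big((XY)^2\big)$ and the eigenvalues of $X^+Y^+$ are non-negative, we obtain
\[ \La \;\geq\; \Tr\big((X^+Y^+)^2\big) - C h\,(p+h) - \frac{(p+h)^2}{2n} \;\geq\; \La(X^+,Y^+) - C h\,(p+h) \:. \]
It remains to insert $p \leq \sqrt{2n\La}+5h$.
\QED

We next show that a negative part increases the Lagrangian on the diagonal to first order. Lower bounds like~(i) and~(ii) below go back to~\cite[Section~4]{F1}.

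\begin{Lemma} \label{lemmadiag}
Let $X \in \F$ with $\Tr X = nw \geq 0$. Set
\[ \beta = \Tr X^- \:, \qquad e(X) = \La(X,X) - n w^2 + \frac{n}{2} \:. \]
\begin{description}
\item[(i)] $e(X) \geq \frac{n}{2} (w^2-1)^2$, and $e(X)=0$ if and only if $X$ is an orthogonal projector of rank $n$.
\item[(ii)] $w^2 \|X\|^2 \leq C\, \La(X,X)$.
\item[(iii)] $w \beta \leq C e(X)$ and $w^2 \|X\|^2 \leq n\,(2w^2-1) + C e(X)$.
\item[(iv)] There is $\delta=\delta(n)>0$ with the following property. If $e(X) \leq \delta$, then $w \geq \frac{1}{2}$, the matrix $X^+$ has rank $n$, and $\tilde{X} := (\Tr X/\Tr X^+)\, X^+$ satisfies
\[ \La(\tilde{X}, \tilde{X}) \;\leq\; \La(X,X) - \beta \:. \]
\end{description}
\end{Lemma}
\Proof Denote the non-trivial eigenvalues of $X$ by $a_1,\ldots,a_n \geq 0$ and $-b_1,\ldots,-b_n \leq 0$. The mean of $a_i-b_j$ over all $i,j$ is $w$. By~\eqref{Ldef} and Jensen's inequality,
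\[ \La(X,X) \;\geq\; \frac{1}{2n} \sum_{i,j=1}^n (a_i^2-b_j^2)^2 \;\geq\; \frac{1}{2n} \sum_{i,j=1}^n (a_i-b_j)^4 \;\geq\; \frac{n}{2}\, w^4 \:. \]
This is the inequality in~(i). If $e(X)=0$, then $w=1$ and $a_i-b_j=a_i+b_j=1$ for all $i,j$, so that $X$ is a projector of rank $n$. The converse is clear.

Let $s_{\max}$ and $s_{\min}$ be the largest and the smallest of the $2n$ numbers $a_i, b_j$. Then $w \leq s_{\max}-s_{\min}$, and thus
\[ w\, s_{\max} \;\leq\; s_{\max}^2 - s_{\min}^2 \;\leq\; \sqrt{2n \,\La(X,X)} \:. \]
This proves~(ii).

Suppose that $e(X) \leq \delta$. For small $\delta$, the $a_i$ and $b_j$ are bounded by~(i) and~(ii). By compactness and~(i), we have $a_i \to 1$ and $b_j \to 0$ uniformly as $\delta \to 0$. Set $a = \frac{1}{n} \Tr X^+ = w + \beta/n$ and $\gamma = \sum_i (a_i-a)^2$. Then $\La(X,X) = \La(X^+,X^+) + O(\beta^2)$ and
\[ \La(X^+,X^+) \;\geq\; \frac{\|X^+\|^4}{2n} \;=\; \frac{(na^2+\gamma)^2}{2n} \;\geq\; \frac{n}{2}\, w^4 + 2 w^3 \beta + a^2 \gamma \:. \]
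Hence for sufficiently small $\delta$,
\[ e(X) \;\geq\; \frac{n}{2}\,(w^2-1)^2 + \beta + \frac{\gamma}{2} \:. \]
Since $w^2 \|X\|^2 = n(2w^2-1) + n (w^2-1)^2 + O(\beta+\gamma)$, we obtain~(iii) in this case. Furthermore,
\[ \La(\tilde{X},\tilde{X}) = \Big( \frac{w}{a} \Big)^4 \La(X^+,X^+) = \La(X^+,X^+) - \big(2+o(1)\big)\, \beta \qquad \text{as $\delta \to 0$}, \]
which gives~(iv). We now fix $\delta$.

If $e(X) > \delta$, then~(i) and~(ii) yield $1+w^2\|X\|^2 \leq C(1+e(X)) \leq C e(X)$. As $\beta \leq \sqrt{n}\, \|X\|$, this implies~(iii).
\QED

For a normalized configuration, the excess splits into two non-negative parts,
\beq \label{split}
\Ex = \Ed + \Eo \:, \qquad \Ed = \sum_x e(F_x) \:, \qquad \Eo = \sum_{x \neq y} \La(F_x,F_y) \:.
\eeq
Any other admissible configuration can be normalized by multiplying it by a number smaller than one. This strictly decreases the action and does not change $Q$. Summing Lemma~\ref{lemmadiag}~(iii) over $x$ and using that $\|B\|^2 \geq (\Tr B)^2/f$, we get the following estimates.

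\begin{Corollary} \label{corsum}
For a normalized configuration, set $B_\pm = \sum_x w_x F_x^\pm$, $B=B_+-B_-$ and $b=\Tr B_-$. Then $\Tr B = mn = rf$ and
\[ \|B\|^2 \geq r^2 f = rmn \:, \qquad \|B_-\| \leq b \leq C\, \Ed \:, \qquad \sum_x w_x^2\, \|F_x\|^2 \leq mn + C\, \Ed \:. \]
\end{Corollary}

\section{A Sharp Lower Bound and Exact Minimizers} \label{sec3}
Let $\alpha = (r-1)/(m-1)$. We call a configuration {\bf equi-isoclinic} if the $F_x$ are orthogonal projectors of rank $n$ with
\[ \sum_x F_x = r \1 \qquad \text{and} \qquad F_x F_y F_x = \alpha\, F_x \quad \text{for all $x \neq y$} \:. \]
In frame theory these are the equi-isoclinic tight fusion frames, or for $n=1$ the equiangular tight frames. They are the equality case of the bounds of Welch~\cite{Welch} and Lemmens-Seidel~\cite{LS}. Their excess is
\[ \EW \;:=\; \frac{n}{2}\: m\, (m-1)\, \alpha^2 \;=\; \frac{nm\, (r-1)^2}{2\,(m-1)} \:. \]
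For projectors, the next inequality is a form of the Welch bound. We show that it persists for indefinite matrices if $\xi$ is small. For large $\xi$ and $d$ it is false (see Corollary~\ref{corfail}).

\begin{Thm} \label{thmsharp}
There is $\xi_0=\xi_0(n)>0$ such that for $\xi \leq \xi_0$, every admissible configuration satisfies
\[ \Ex[F] \;\geq\; \EW \:, \]
with equality if and only if it is equi-isoclinic up to the signs of the $F_x$. In particular, whenever equi-isoclinic configurations exist, they are precisely the minimizers of both~{\rm (I)} and~{\rm (II)}.
\end{Thm}
\Proof Since $m \geq d \geq \xi^{-2}$, we may assume that $m \geq d \geq 2$. Then $\alpha \leq 1/d$ and $\EW \leq n r^2/2$. It suffices to show that a normalized configuration with $\Ex \leq \EW$ is equi-isoclinic.

As in the linear programming method (see for example~\cite{CK}), we estimate a square from below by a tangent. Writing $p_{xy}$ and $h_{xy}$ for the quantities of Lemma~\ref{lemmapair} with $X=F_x$ and $Y=F_y$, the inequality $(\sqrt{2n\La} - n \alpha w_x w_y)^2 \geq 0$ gives
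\beq \label{tangent}
\La(F_x,F_y) \;\geq\; \alpha\, w_x w_y\, (p_{xy} - 5 h_{xy}) - \frac{n}{2}\, \alpha^2 w_x^2 w_y^2 \:.
\eeq
In the notation of Corollary~\ref{corsum},
\begin{align*}
\sum_{x,y} w_x w_y\, (p_{xy} - 5 h_{xy}) &= \|B_+ - 5 B_-\|^2 - 30\, \|B_-\|^2 \\
&\geq \frac{(rf-4b)^2}{f} - 30\, b^2 \;\geq\; rmn - 8rb - 30\, b^2 \:.
\end{align*}
The terms with $x=y$ contribute at most $\sum_x w_x^2 \|F_x\|^2 \leq mn + C\Ed$. Moreover, $\sum_{x \neq y} w_x^2 w_y^2 = m^2 - \sum_x w_x^4 \leq m(m-1)$. Summing~\eqref{tangent} over $x \neq y$, we conclude that
\[ \Eo \;\geq\; \alpha\, mn\, (r-1) - \EW - C \alpha\, (r + \Ed)\, \Ed \:. \]
The first term on the right equals $2\EW$. Since $\Ed \leq \EW \leq nr^2/2$, we also have $\alpha(r+\Ed) \leq C r^2/d = C\xi^2$. Hence
\[ \Ex \;\geq\; \EW + (1 - C \xi^2)\, \Ed \:. \]
For small $\xi$, this forces $\Ed=0$. Thus the $F_x$ are projectors of rank $n$, and $w_x=1$.

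Now $F_xF_y$ has non-negative eigenvalues, of which at most $n$ are non-zero. Therefore $\La(F_x,F_y) \geq p_{xy}^2/(2n)$, with equality if and only if $\lambda_1=\cdots=\lambda_n$. Furthermore,
\[ \sum_{x \neq y} p_{xy} \;=\; \|B\|^2 - mn \;\geq\; m\,(m-1)\, n \alpha \:, \]
with equality if and only if $B=r\1$. By the Schwarz inequality, $\Eo \leq \EW$ is possible only if all these inequalities are equalities and $p_{xy}=n\alpha$ for all $x \neq y$. This means that $F$ is equi-isoclinic.
\QED

\begin{Example} \label{exsinger} \em {\bf (Exact minimizers with $f \sim m^{3/4}$)} \\
For a prime power $q$, let
\[ m = q^4+q^3+q^2+q+1 \:, \qquad d = q^3+q^2+q+1 \:, \qquad f=nd \:. \]
By Singer's theorem~\cite{Singer}, there is a set $\K \subset \Z_m$ with $d$ elements such that every non-zero residue is a difference of two elements of $\K$ in exactly $q^2+q+1$ ways. As in~\cite{XZG}, we form for $x \in M=\Z_m$ the unit vectors $u_x = d^{-1/2} (e^{2\pi i kx/m})_{k \in \K}$. They satisfy $\sum_x u_x u_x^\dagger = r\1$ and $|u_x^\dagger u_y|^2 = q^3/d^2 = \alpha$ for $x \neq y$. Hence
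\[ F_x = u_x u_x^\dagger \otimes \1_n \]
is equi-isoclinic. Since $\xi \sim q^{-1/2}$, for all sufficiently large $q$ it defines a fermionic projector which is an absolute minimizer of the critical action.

By~\cite[Theorem~9.1]{F2}, no system with these parameters is permutation symmetric. Nevertheless, for {\em every} minimizer, the closed chains of all pairs $x \neq y$ have the same spectrum, and all pairs are timelike separated. Thus the symmetry breaking is invisible in the causal structure. \QEDrem
\end{Example}

\begin{Remark} \label{remT} \em
Equi-isoclinic configurations also minimize $\mathcal{T} = \sum_{x,y} |F_xF_y|^2$ among the admissible configurations if $\alpha \leq \frac{1}{2}$. Namely, for normalized $F$ we use $|F_xF_y| \geq |\Tr(F_xF_y)|$, the tangent estimate as in~\eqref{tangent}, and $\|F_x\|^2 \geq n w_x^2$ to obtain
\begin{align*}
\mathcal{T} &\geq \sum_x \|F_x\|^2 \big( \|F_x\|^2 - 2n\alpha w_x^2 \big) + 2n\alpha\, \|B\|^2 - 2n\, \EW \\
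&\geq n^2 m\, (1-2\alpha + 2 \alpha r) - 2n\, \EW \;=\; n^2 m + 2n\, \EW \:,
\end{align*}
which is the equi-isoclinic value. Consequently, the minimizers of Theorem~\ref{thmsharp} also minimize the actions $\Sa + (\frac{1}{2n}-\mu) \mathcal{T}$ of~\cite{F1} for all $\mu \leq \frac{1}{2n}$. They remain minimizers under any boundedness constraint $\mathcal{T} \leq \text{const}$ which can be satisfied at all. \QEDrem
\end{Remark}

\section{Homogeneous Systems of Small Action} \label{sec4}
We now construct test configurations for all $m$ and $f$. They are translation invariant on $\Z_m$ and thus of the type considered in~\cite[Example~8.2]{F2}. We occupy a random set of momenta and apply hyperbolic rotations to the states of a few low momenta, in such a way that the off-diagonal entry of the kernel of the fermionic projector approximates a square wave. We set
\beq \label{Rdef}
R \;=\; \max \big( 2,\: \min(\xi, \sqrt{d}) \big) \:.
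\eeq

\begin{Prp} \label{prptest}
If $d \geq 16$, there is a configuration with $\sum_x F_x = r\1$ and $\Tr F_x = n$ for all $x$ such that
\[ \Ex[F] \;\leq\; C\, r^2\, \frac{(\log R)^3}{R} \:. \]
In particular, $\Ex[F] \leq C r^2$.
\end{Prp}
\Proof {\bf Step 1: The configuration.} Let $M=\Z_m$, and let $0 \leq N \leq \sqrt{d}$ be an integer. The $2N$ momenta $\pm 1, \pm 3, \ldots, \pm(2N-1)$ are distinct in $\Z_m$, and $2N \leq \lfloor d \rfloor$. Choose a subset $\K' \subset \Z_m$ with $\lfloor d \rfloor$ elements uniformly at random. By exchanging at most $2N$ elements, we obtain a set $\K$ which contains the above momenta. If $d$ is not an integer, we choose one more momentum $k_0 \notin \K$. We let each of the sets $\K_1,\ldots,\K_n$ be equal to $\K$ or $\K \cup \{k_0\}$, in such a way that $\sum_j \#\K_j=f$.

For parameters $\varphi_1,\ldots,\varphi_N \geq 0$ we define $\psi_k \in \R^2$ by
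\[ \psi_{\pm(2l-1)} = \begin{pmatrix} \cosh \varphi_l \\ \pm \sinh \varphi_l \end{pmatrix} \quad \text{for $1 \leq l \leq N$}\:, \qquad \psi_k = \begin{pmatrix} 1 \\ 0 \end{pmatrix} \quad \text{otherwise} \:. \]
In this proof, $S=\diag(1,-1)$. Let $U_{x,j}$ be the matrix with columns $d^{-1/2} e^{2\pi i kx/m}\, \psi_k$, $k \in \K_j$, and set
\[ F_x \;=\; \bigoplus_{j=1}^n U_{x,j}^\dagger\, S\, U_{x,j} \;\in\; \F \:. \]
Since $\psi_k^\dagger S \psi_k=1$, we have $\Tr F_x=n$ and $\sum_x F_x = r\1$.

The eigenvalues $\lambda_i$ of $F_{y+x} F_y$ are those of the $n$ matrices $SK_jSK_j^\dagger$, where $K_j = U_{y+x,j}\, U_{y,j}^\dagger$. With $\vartheta=2\pi x/m$, we compute that
\[ K_j = \frac{1}{d} \sum_{k \in \K_j} e^{ik\vartheta}\, \psi_k \psi_k^\dagger = \begin{pmatrix} z_j+u & iv \\ iv & u \end{pmatrix} , \qquad z_j = \frac{1}{d} \sum_{k \in \K_j} e^{ik\vartheta} \:, \]
with the real functions
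\[ u = \frac{2}{d} \sum_{l=1}^N \sinh^2 \varphi_l\, \cos \big((2l-1)\vartheta\big) \:, \qquad
v = \frac{1}{d} \sum_{l=1}^N \sinh (2\varphi_l)\, \sin \big((2l-1)\vartheta\big) \:. \]
In particular, $\La(F_{y+x},F_y)$ does not depend on $y$. We denote it by $\La(x)$. \medskip

\noindent {\bf Step 2: The Lagrangian.} The matrix $SK_jSK_j^\dagger$ has determinant $\Delta_j^2$, where $\Delta_j=|\det K_j|$ and $\det K_j = u\,(z_j+u)+v^2$. Its trace is
\begin{align*}
t_j = |z_j+u|^2+u^2-2v^2 &= 2\, {\rm Re} \det K_j + |z_j|^2-4v^2 \\
&= -2\, {\rm Re} \det K_j + |z_j+2u|^2 \:.
\end{align*}
Hence $-2\Delta_j \leq t_j \leq 2\Delta_j + |z_j|^2-4v^2$. If $|t_j| \leq 2\Delta_j$, both eigenvalues have absolute value $\Delta_j$. Otherwise they are non-negative with geometric mean $\Delta_j$, and the square of their difference is
\[ t_j^2-4\Delta_j^2 \;\leq\; 2 t_j\, (|z_j|^2-4v^2) \;\leq\; 6\, (|z_j|^2+u^2)\, (|z_j|^2-4v^2) \:. \]
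Furthermore, $|\Delta_j-\Delta_1| \leq |u|/d$. Since $\La \leq \sum_i (|\lambda_i|-\Delta_1)^2$, we conclude that
\beq \label{Ltest}
\La(x) \;\leq\; C \sum_{j=1}^n (|z_j|^2+u^2)\, \big(|z_j|^2-4v^2\big)_+ + C\, \frac{u^2}{d^2} \:.
\eeq
At $x=0$ we have $v=0$ and $z_j=1+O(1/d)$, and the eigenvalues are $(z_j+u)^2$ and $u^2$. As long as $u(0)$ is bounded, it follows that
\beq \label{Lzero}
\La(0) \;\leq\; \frac{n}{2} + C \Big( u(0) + \frac{1}{d} \Big) .
\eeq

\noindent {\bf Step 3: The random part.} Let $x \neq 0$. Then the numbers $e^{ik\vartheta}$, $k \in \Z_m$, have mean zero. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} states that the sum of a sample of size $\nu$ from a population in $[-1,1]$ with mean zero exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2\nu)}$. Applying it to the real and imaginary parts, we find that $Z=d^{-1/2}\, |\sum_{k \in \K'} e^{ik\vartheta}|$ satisfies
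\beq \label{tail}
{\rm Prob}(Z>t) \leq 4\, e^{-t^2/4} \:, \qquad \sqrt{d}\, |z_j| \;\leq\; Z + \frac{4N+1}{\sqrt{d}} \;\leq\; Z+5 \:.
\eeq

If $\xi \leq 2$, we choose $N=0$, so that $u=v=0$. By~\eqref{Ltest} and~\eqref{tail}, the expectation of $\La(x)$ is at most $C/d^2$. Together with~\eqref{Lzero}, the expectation of $\Ex$ is at most $C(m/d+m^2/d^2) \leq Cr^2$. This proves the claim in this case. \medskip

\noindent {\bf Step 4: The square wave.} If $\xi>2$, we choose
\[ N = \lfloor R \rfloor \:, \qquad \sigma = \sqrt{8 \log R} \:, \qquad \sinh(2\varphi_l) = \frac{2\sigma \sqrt{d}}{2l-1} \:. \]
As $2\sinh^2 \varphi \leq \sinh(2\varphi)$, we have
\[ |u| \;\leq\; \varepsilon := \frac{2\sigma\, (1+\log N)}{\sqrt{d}} \:, \qquad 1 \;\leq\; d\, \varepsilon^2 \;\leq\; C\, (\log R)^3 \:. \]
Since $R \leq \sqrt{d}$, the number $\varepsilon$ is bounded. For $\sin \vartheta \neq 0$, the series $\sum_{l \geq 1} \sin((2l-1)\vartheta)/(2l-1)$ has the value $\pm \pi/4$. The identity $\sum_{l=1}^L \sin((2l-1)\vartheta) = \sin^2(L\vartheta)/\sin \vartheta$ and summation by parts show that its terms with $l>N$ add up to at most $1/((2N+1)\, |\sin \vartheta|)$ in absolute value. Therefore,
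\[ |v| \;\geq\; \frac{\sigma}{\sqrt{d}} \qquad \text{whenever} \qquad |\sin \vartheta| \geq \frac{2}{N} \:. \]
For such $x$, the sum in~\eqref{Ltest} vanishes unless $Z+5>2\sigma$. By~\eqref{tail}, this event has probability at most $Ce^{-\sigma^2/4}=C/R^2$, and the moments of $Z$ are bounded. Using the Schwarz inequality, the expectation of $\La(x)$ is at most
\[ C\, \frac{d\,\varepsilon^2}{d^2} \Big( \frac{1}{R} + \frac{1}{d} \Big) \;\leq\; \frac{C\, (\log R)^3}{d^2 R} \:. \]
There are at most $Cm/N$ remaining points $x \neq 0$. For each of them, the expectation of $\La(x)$ is at most $C(\log R)^3/d^2$. Adding up and using~\eqref{Lzero}, the expectation of $\Ex$ is at most
\[ C m \varepsilon + C\, \frac{m^2}{d^2}\, \frac{(\log R)^3}{R} \;\leq\; C r^2 \bigg( \frac{(\log R)^{3/2}}{\xi} + \frac{(\log R)^3}{R} \bigg) . \]
Since $\xi \geq R$, some choice of $\K'$ gives the result.
\QED

\section{Definiteness of the Minimizers} \label{sec5}
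Theorem~\ref{thmsharp} identifies the minimizers only if an equi-isoclinic configuration exists. For problem~(II), we can exclude spacelike separation for all parameters below the threshold.

\begin{Thm} \label{thmdef}
Problem~{\rm (II)} has a minimizer. There is $\xi_1=\xi_1(n)>0$ such that for $\xi \leq \xi_1$, every minimizer consists of positive semi-definite matrices of rank $n$. Consequently, all closed chains have real spectrum, and two points are timelike separated unless $F_xF_y=0$.
\end{Thm}
\Proof Consider a minimizing sequence of normalized configurations whose weights converge. If the limit of $w_x$ is positive, then $F_x$ stays bounded by Lemma~\ref{lemmadiag}~(ii), and we pass to a convergent subsequence. At all other points we set $F_x=0$. As $\La$ is continuous and non-negative, this gives a minimizer.

Now let $F$ be any minimizer, and let $\xi$ be small (so that $d \geq \xi^{-2} \geq 16$). Then $F$ is normalized. Replacing all traceless $F_x$ by zero gives again a minimizer. We shall see in Step~1 that no weight vanishes, so that in fact nothing is replaced. We use the abbreviations
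\[ \eta = \frac{m}{d^2} \:, \qquad \ell_x = \sum_{y \neq x} \La(F_x,F_y) \:, \qquad \beta_x = \Tr F_x^- \:, \qquad s = \frac{\Sa[F]}{m} \:. \]
Note that $m\eta=r^2$ and $r\eta=\xi^2$. By Proposition~\ref{prptest}, $\frac{n}{2} \leq s \leq \frac{n}{2}+C\eta$. \medskip

\noindent {\bf Step 1: Pointwise estimates.} By minimality and homogeneity, every configuration $F'$ with weights $w'_x$ satisfies
\beq \label{compare}
\Sa[F'] \;\geq\; \Sa[F]\, \Big( \frac{1}{m} \sum_x (w'_x)^2 \Big)^2 \;\geq\; \Sa[F] + 2s \Big( \sum_x (w'_x)^2 - m \Big) .
\eeq
Replacing a single $F_x$ by $\sqrt{t}\, F_x$ and differentiating at $t=1$, we get $\La(F_x,F_x)+\ell_x = s w_x^2$. By Lemma~\ref{lemmadiag}~(ii), this implies that $\|F_x\| \leq C$ for all $x$.

Next we replace $F_x$ by a uniformly distributed projector $\Pi$ of rank $n$. By Lemma~\ref{lemmapair}~(i),
\[ \La(\Pi,F_y) \;\leq\; |\Pi F_y|^2 \;\leq\; \big( \Tr \Pi\, (F_y^+ + F_y^-) \big)^2 . \]
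The fourth moment of the scalar product of a random unit vector with a fixed unit vector is $2/(f(f+1))$. Hence the expectation of the right side is at most $C/d^2$, and we can choose $\Pi$ such that $\sum_{y \neq x} \La(\Pi,F_y) \leq C\eta$. Now~\eqref{compare} gives
\[ \frac{n}{2} + C\eta - \La(F_x,F_x) - 2\ell_x \;\geq\; 2s\, (1-w_x^2) \;\geq\; n\, (1-w_x^2) - C\eta \:. \]
In other words, $e(F_x)+2\ell_x \leq C\eta$. Since $\eta \leq \xi^2$ is small, Lemma~\ref{lemmadiag}~(iv) applies at every point. Using also part~(iii) of that lemma, we have
\beq \label{pointwise}
w_x \geq \frac{1}{2} \:, \qquad \beta_x \leq C\eta \:, \qquad \ell_x \leq C\eta \qquad \text{for all $x \in M$} \:.
\eeq

\noindent {\bf Step 2: The overlaps with the negative parts.} Let $T_\pm$ map $a \in \R^M$ to $\sum_x a_x F_x^\pm$, regarded as an element of the Euclidean space of Hermitian matrices. By~\eqref{pointwise},
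\[ \|T_-\|_\op^2 \;\leq\; \sum_x \beta_x^2 \;\leq\; C m \eta^2 \;\leq\; Cr \:. \]
The $m \times m$-matrices $(p_{xy})$ and $(h_{xy})$ are equal to $T_+^t T_+$ and $T_+^t T_- + T_-^t T_+ + T_-^t T_-$, respectively. By Lemma~\ref{lemmapair}~(ii),
\[ 0 \;\leq\; p_{xy} \;\leq\; \sqrt{2n\, \La(F_x,F_y)} + 5 h_{xy} \:. \]
The square roots form a symmetric matrix whose row sums are at most $C+\sqrt{2nm\,\ell_x} \leq Cr$. As the operator norm is monotone on matrices with non-negative entries, we obtain
\[ \|T_+\|_\op^2 \;\leq\; Cr + 10\, \|T_+\|_\op \|T_-\|_\op + 5\, \|T_-\|_\op^2 \:, \]
and thus $\|T_+\|_\op^2 \leq Cr$. It follows that the numbers $g_{xy} = \Tr\big(F_x^- (F_y^+ + F_y^-)\big)$ satisfy
\beq \label{gsum}
\sum_y g_{xy}^2 \;\leq\; \|T_+ + T_-\|_\op^2\, \|F_x^-\|^2 \;\leq\; C r \beta_x^2 \:, \qquad h_{xy} \leq g_{xy}+g_{yx} \:.
\eeq

\noindent {\bf Step 3: Removing the negative parts.} Set $\tilde{F}_x = (\Tr F_x/\Tr F_x^+)\, F_x^+$. This configuration has the same weights as $F$. By Lemma~\ref{lemmadiag}~(iv), the diagonal part of its action is smaller than that of $F$ by at least $\sum_x \beta_x$. Since $\Tr F_x \leq \Tr F_x^+$, Lemma~\ref{lemmapair}~(iii) shows that the remaining part is larger by at most
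\begin{align*}
C \sum_{x \neq y} \Big( h_{xy} \sqrt{\La(F_x,F_y)} + h_{xy}^2 \Big)
&\leq C \sum_x \big( \sqrt{r}\, \beta_x \sqrt{\ell_x} + r \beta_x^2 \big) \\
&\leq C \big( \sqrt{r\eta} + r\eta \big) \sum_x \beta_x \:.
\end{align*}
Here we used the Schwarz inequality, \eqref{gsum} and~\eqref{pointwise}. Recalling that $r\eta=\xi^2$, we conclude that
\[ \Sa[\tilde{F}] \;\leq\; \Sa[F] - (1-C\xi) \sum_x \beta_x \:. \]
For small $\xi$, minimality implies that all $\beta_x$ vanish. Thus $F_x=F_x^+$, and this matrix has rank $n$ by Lemma~\ref{lemmadiag}~(iv).

Finally, the eigenvalues of $F_xF_y$ are non-negative, and $\lambda_{2n}=0$. They all agree only if $\Tr(F_xF_y)=0$, which for positive semi-definite matrices means that $F_xF_y=0$.
\QED

\section{Spontaneous Generation of a Causal Structure} \label{sec6}
Before stating the main theorem, we explain the exponent $3/2$ in non-technical terms for $n=1$. If $F_x=u_xu_x^\dagger$ with well-spread unit vectors $u_x$, the overlaps $|u_x^\dagger u_y|$ are of the order $f^{-1/2}$, and the pairs $x \neq y$ contribute about $m^2/f^2$ to the action. Now subtract from each $F_x$ the matrix $\varepsilon\, vv^\dagger$, where $v$ is a unit vector orthogonal to all the $u_x$. The closed chain then has the eigenvalues $|u_x^\dagger u_y|^2$ and $\varepsilon^2$, which become comparable if $\varepsilon \sim f^{-1/2}$. For fixed trace, the price is an increase of order $\varepsilon$ in each diagonal term, or $m f^{-1/2}$ in total. The gain outweighs the price if $m \gg f^{3/2}$. The theorem shows that no other mechanism works for smaller $m$, and that for larger $m$ every almost minimizing system must approach spacelike separation.

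\begin{Thm} \label{thmmain}
There is $d_0=d_0(n)$ such that the following holds for all $d \geq d_0$ and $r \geq 2$, in each of the problems~{\rm (I)} and~{\rm (II)}. With $R$ as in~\eqref{Rdef}, the infimum $\Ex_{\min}$ of the excess satisfies
\beq \label{Ebounds}
c\, r^2 \min \Big( 1, \frac{1}{\xi} \Big) \;\leq\; \Ex_{\min} \;\leq\; C\, r^2\, \frac{(\log R)^3}{R} \:.
\eeq
Every configuration of the problem with $\Ex[F] \leq 2\, \Ex_{\min}$, and in particular every minimizer, satisfies
\beq \label{Qbounds}
Q[F] \;\leq\; C\, \xi \qquad \text{and} \qquad 1-Q[F] \;\leq\; C\, \frac{(\log R)^{3/2}}{\sqrt{R}} \:.
\eeq
Hence for any sequence of such configurations with fixed $n$ and $f \to \infty$,
\[ Q \;\longrightarrow\; \left\{ \begin{array}{cl} 0 & \quad \text{if $m/f^{3/2} \to 0$} \\[.2em] 1 & \quad \text{if $m/f^{3/2} \to \infty$} \:. \end{array} \right. \]
\end{Thm}
For $m \leq d^2$, the two bounds in~\eqref{Ebounds} agree up to a constant and the logarithmic factor. The meaning of~\eqref{Qbounds} for a typical pair of points is given by~\eqref{markov}.

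By Proposition~\ref{prptest}, there is $C_1=C_1(n)$ with $2\,\Ex_{\min} \leq C_1 r^2$ for $d \geq 16$. The proof of the theorem rests on the following two inequalities.

\begin{Lemma} \label{lemmaQ}
If $d \geq d_0(n)$ and $r \geq 2$, every admissible configuration with $\Ex \leq C_1r^2$ satisfies
\[ Q \;\leq\; C\, \frac{\Ex}{r\sqrt{d}} \qquad \text{and} \qquad 1-Q \;\leq\; C\, \frac{\sqrt{\Ex}}{r} \:. \]
\end{Lemma}
\Proof We may assume that the configuration is normalized. Let $\mathcal{N}$ be the denominator in Definition~\ref{defQ}. Using $|F_xF_y| \geq \Tr(F_xF_y)$ and Corollary~\ref{corsum},
\[ \mathcal{N} \;\geq\; \|B\|^2 - \sum_x w_x^2 \|F_x\|^2 \;\geq\; \|B\|^2 - mn - C\,\Ex \:. \]
Here $mn \leq \|B\|^2/r \leq \|B\|^2/2$. If $d_0$ is large enough, also $C\,\Ex \leq r^2f/4 \leq \|B\|^2/4$. Thus
\beq \label{denom}
\mathcal{N} \;\geq\; \frac{\|B\|^2}{4} \;\geq\; \frac{r^2 f}{4} \:.
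\eeq

Lemma~\ref{lemmapair}~(i) gives
\begin{align*}
Q\, \mathcal{N} \;\leq\; 4 \sum_{x,y} w_x w_y\, h_{xy} &= 8 \Tr(B_+B_-) + 4\, \|B_-\|^2 \\
&= 8 \Tr(B B_-) + 12\, \|B_-\|^2 \;\leq\; 8\, \|B\|\, b + 12\, b^2 \:.
\end{align*}
Setting $t=b/\|B\|$, we get $Q \leq 32\,t+48\,t^2$. Since $Q \leq 1$, it follows that $Q \leq 80\, t$. Corollary~\ref{corsum} shows that $t \leq C\,\Ex/(r\sqrt{d})$, proving the first inequality.

By Lemma~\ref{lemmapair}~(ii), the Schwarz inequality and $\sum_x w_x^2=m$,
\[ (1-Q)\, \mathcal{N} \;\leq\; \sum_{x \neq y} w_x w_y \sqrt{2n\, \La(F_x,F_y)} \;\leq\; m \sqrt{2n\, \Ex} \:. \]
Dividing by~\eqref{denom} and using that $m/(r^2f) = 1/(nr)$, we obtain the second inequality.
\QED

\noindent {\em Proof of Theorem~\ref{thmmain}.}
The upper bound in~\eqref{Ebounds} is Proposition~\ref{prptest}, whose configuration is allowed in both problems. For the lower bound, we apply Lemma~\ref{lemmaQ} to any configuration with $\Ex \leq C_1r^2$. If $Q \geq \frac{1}{2}$, then $\Ex \geq c\, r\sqrt{d} = c\, r^2/\xi$. If $Q \leq \frac{1}{2}$, then $\Ex \geq c\, r^2$.

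Now suppose that $\Ex \leq 2\,\Ex_{\min}$. Inserting $\Ex \leq C_1r^2$ into the first inequality of Lemma~\ref{lemmaQ} gives $Q \leq C\xi$. Inserting the upper bound~\eqref{Ebounds} into the second inequality gives the estimate for $1-Q$. The last statement follows because $\xi = n^{3/2}\, m/f^{3/2}$, and because $R \to \infty$ if both $\xi$ and $d$ tend to infinity.
\QED

The range of validity of the theorems in Sections~\ref{sec3} and~\ref{sec5} is optimal up to a constant factor in $m$:
\begin{Corollary} \label{corfail}
If $\xi$ and $d$ exceed a constant depending only on $n$, then $\Ex_{\min}<\EW$ in both problems, and no minimizer of either problem consists of positive semi-definite matrices.
\end{Corollary}
\Proof Since $r=\xi\sqrt{d} \geq 2$, we have $\EW \geq nr^2/8$, which for large $R$ exceeds the upper bound in~\eqref{Ebounds}. Moreover, a configuration of positive semi-definite matrices has $Q=0$, contradicting~\eqref{Qbounds} for large $R$.
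\QED

For the scaling $f \sim m^{3/4}$ proposed in~\cite{F2}, we have $\xi \sim m^{-1/8} \to 0$. Therefore, with this scaling the critical action does not generate a causal structure. The order parameter tends to zero, and in problem~(II) as well as in Example~\ref{exsinger}, there is no spacelike separated pair with a non-zero closed chain. The mechanism does work, in the sense of~\eqref{markov}, if $1 \ll f \ll m^{2/3}$.

We close by pointing out what has not been shown. Our results describe neither the window $\xi \sim 1$ nor the geometry of the causal relations above the threshold. In problem~(I), we prove existence and definiteness of minimizers only in the situation of Theorem~\ref{thmsharp}. For the other parameters, Theorem~\ref{thmmain} applies to all minimizing sequences, but the existence problem of~\cite{F1} remains open. Finally, we have not treated the variant in~\cite{F1} where $\mathcal{T}$ is forced to take a prescribed large value.

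\end{document}
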